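\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FG}{\operatorname{Frac}{\mathbf G}}

\begin{document}

\title{Denominators of holonomic rational approximations and Euler's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much cancellation can occur in a fraction $p_n/q_n$ whose terms satisfy linear recurrences with polynomial coefficients. Every such fraction can be rewritten, essentially in lowest terms, as a quotient of two other sequences of the same kind. In particular, its height grows at most exponentially if and only if it is a quotient of the coefficients of two $G$-functions. Hence an irrationality proof of Ap\'ery's type with geometric convergence is possible only for a quotient of $G$-values. We prove that no hidden cancellation can reduce the denominators of subexponentially convergent approximations, such as those known for Euler's constant, to exponential size. We also prove a conjectured factorization criterion for polynomial continued fractions, and characterize the limits of geometrically convergent holonomic approximations. The irrationality of Euler's constant is not proved.
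\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.} Let $p_n,q_n$ be sequences of rational numbers, with $q_n\ne0$ for large $n$. Assume that they are {\it holonomic}, that is, each satisfies for large $n$ a non-trivial linear recurrence with polynomial coefficients. We call $p_n/q_n$ a {\it holonomic quotient}. For a non-zero rational vector or matrix $y$, let $h(y)$ be the logarithm of the largest absolute value of an entry of the primitive integer multiple of $y$. For $r\in\Q$ put $h(r)=h(1,r)$. When $r$ stays bounded, $h(r)$ is the logarithm of its reduced denominator, up to $O(1)$.

Ap\'ery proved the irrationality of $\zeta(3)$ with a holonomic quotient that converges geometrically and has $h(p_n/q_n)=O(n)$. Aptekarev and his collaborators \cite{ap} and Rivoal \cite{ri} constructed holonomic quotients converging to Euler's constant $\gamma$. T.~and Kh.~Hessami Pilehrood \cite{hp} extended the first construction to the digamma function. For rational $a>-1$, $b>0$ they obtained
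\begin{equation}
\frac{p_n}{q_n}-\bigl(\log b-\psi(a+1)\bigr)=2\pi e^{-2\sqrt{2bn}}\bigl(1+O(n^{-1/2})\bigr),
\label{hp}
\end{equation}
where $q_n=\sum_{k=0}^n\binom nk^2(a+1)_{n+k}b^{n-k}$. For $\gamma$ they found a common factor $n!/\operatorname{lcm}(1,\ldots,n)$ of $p_n$ and $q_n$, which is not visible in the recurrence. They asked for approximations to $\gamma$ that are closer to Ap\'ery's: given by a recurrence of order two, or converging geometrically.

Further holonomic approximations appear in \cite{wv,ka}, and the computations in \cite{ka} suggest that reducing those fractions leaves them very far from Diophantine. Geometric convergence was attained in \cite{al}, by a construction not based on such a recurrence. The irrationality of $\gamma$ is still open (see \cite{fb}).

The obstacle to a general statement about this method is that $p_n$ and $q_n$ may have enormous common factors. This ``factorial reduction'' is used as an experimental test for interesting recurrences in \cite{bd,el}. Our main theorem shows that it always has a structural cause.

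\begin{theorem}\label{t1}
For every holonomic quotient $p_n/q_n$ there is an integer $w\ge1$ such that each of the sequences $r_n=p_{wn+i}/q_{wn+i}$, $0\le i<w$, has the following property. There are a non-decreasing function $\Lambda$ with $1\le\Lambda(N)=O(\log N)$, and holonomic sequences $a_n,b_n\in\Q$ with $b_n>0$ and $r_n=a_n/b_n$ for all large $n$, such that

$(i)$ $h(1,a_0,b_0,\ldots,a_N,b_N)=O(N\Lambda(N));$

$(ii)$ for every $\delta>0$ there is $c>0$ such that, for all large $N$, the inequality
$$
h(r_n)+N\ge cN\Lambda(N)
$$
holds for all but at most $\delta N$ of the indices $n\le N$.
\end{theorem}

So the height of a single typical reduced fraction controls the size and the common denominator of all the numbers $a_n,b_n$, $n\le N$. The function $\Lambda$ is defined in Section~3.

Recall that $\sum a_nz^n\in\Q[[z]]$ is a {\it $G$-function} if $a_n$ is holonomic and $h(1,a_0,\ldots,a_N)=O(N)$. The definition for algebraic coefficients is similar. Let ${\mathbf G}$ be the ring of values at algebraic points of analytic continuations of $G$-functions with algebraic coefficients.

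\begin{corollary}\label{c1}
A holonomic quotient satisfies $h(p_n/q_n)=O(n)$ if and only if there are $G$-functions $\sum a_nz^n,\sum b_nz^n\in\Q[[z]]$ with $b_n\ne0$ and $p_n/q_n=a_n/b_n$ for all large $n$. If $h(p_n/q_n)=O(n)$ on a set of positive upper density, then such a representation exists on an infinite arithmetic progression.
\end{corollary}

Fischler and Rivoal \cite{fr} proved that the finite limits of quotients of coefficients of two $G$-functions in $\Q[[z]]$ are exactly the real elements of $\FG$. They proposed this as a general setting for proofs of Ap\'ery's type. Corollary~\ref{c1} shows that this setting is forced, whatever the order or the origin of the recurrence.

\begin{corollary}\label{c2}
Let a holonomic quotient $p_n/q_n$ converge to $\xi$. Suppose that for some $\varepsilon,K>0$ the inequalities
$$
e^{-Kn}\le\Bigl|\xi-\frac{p_n}{q_n}\Bigr|\le e^{-\varepsilon h(p_n/q_n)}
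$$
hold on a set of positive upper density. Then $\xi\in\FG$.
\end{corollary}

{\it Remark.} If integer linear forms proportional to $q_n\xi-p_n$ tend to zero, then the right-hand inequality holds with $\varepsilon=1$. It is expected that $\gamma\notin\FG$. If so, no holonomic approximation to $\gamma$ with at most geometric convergence achieves even an arbitrarily small $\varepsilon$.

For slower convergence no conjecture is needed.

\begin{corollary}\label{c3}
Let a holonomic quotient satisfy $|\xi-p_n/q_n|=e^{-\omega_n}$, where $\omega_n/\log n\to\infty$ and $\omega_n/n\to0$. Then for every $K$ the set of $n$ with $h(p_n/q_n)\le Kn$ has density zero. Moreover, for some $c>0$ we have $h(p_n/q_n)\ge cn\log n$ on a set of positive upper density.
\end{corollary}

This applies to (\ref{hp}) for all $a,b$, and to every holonomic approximation with $\omega_n\sim Cn^{\theta}$, $C>0$, $0<\theta<1$. For all of them $\omega_n/h(p_n/q_n)\to0$ along a set of density one. This is the kind of behaviour observed numerically in \cite{ka}.

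\medskip
{\bf 2.} Consider now the recurrence of a polynomial continued fraction,
\begin{equation}
u_{n+2}=\alpha(n)u_{n+1}+\beta(n)u_n,\qquad \alpha,\beta\in\Z[z]\setminus\{0\}.
\label{cf}
\end{equation}
On the basis of experiments, Ben David et al.\ \cite[Conjecture 1.1]{bd} conjectured that the cancellation needed for an irrationality proof requires $\beta$ to be a product of two rational polynomials of equal degree. We prove this necessary condition for factorial reduction, in a more precise form.

\begin{theorem}\label{t2}
Let $p_n,q_n$ be rational solutions of $(\ref{cf})$ with $q_n\ne0$ and $p_{n+1}q_n\ne p_nq_{n+1}$ for large $n$. If $h(p_n/q_n)=O(n)$, then
$$
\beta(z)=c\prod_i(z+\beta_i)\prod_jg_j(z)g_j(z+k_j)
$$
with $c,\beta_i\in\Q$, $g_j\in\Q[z]$, $k_j\in\Z$. In particular, if $\deg\beta$ is even, as in the balanced case $\deg\beta=2\deg\alpha$, then $\beta$ is a product of two rational polynomials of equal degree.
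\end{theorem}

The question of geometric convergence can also be treated with no condition on denominators. Take a linear differential equation over $\overline\Q(z)$ and a path of ordinary points with algebraic ends. Continuation along the path sends initial data at one end to initial data at the other. Let ${\mathbf D}$ be the field generated over $\overline\Q$ by the entries of all these transition matrices. Related classes of constants are studied in \cite{hk}.

\begin{proposition}\label{p1}
For a real number $\xi$ the following are equivalent:

$(a)$ $\xi\in{\mathbf D};$

$(b)$ some holonomic quotient satisfies $|\xi-p_n/q_n|\le\theta^n$ for a fixed $\theta<1$ and all large $n;$

$(c)$ some holonomic quotient converges to $\xi$ and satisfies such an inequality outside a set of density zero.
\end{proposition}

\begin{corollary}\label{c4}
Let a holonomic quotient converge to $\xi$, with $|\xi-p_n/q_n|\le e^{-\varepsilon h(p_n/q_n)}$ for some $\varepsilon>0$ and all large $n$. Then $\xi\in{\mathbf D}$. Moreover, either $\xi\in\FG$, or for every $K$ the error is at most $e^{-Kn}$ outside a set of density zero.
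\end{corollary}

The model for Theorem~\ref{t1} is the theorem of the Chudnovskys \cite{cc} that one $G$-function controls the denominators of its whole minimal differential equation. Our $\Lambda$ is an analogue of Bombieri's global radius of convergence (see \cite{an}). Heights of a single holonomic sequence were studied by Bell, Nguyen and Zannier \cite{bnz}. These works use the generating series, and a quotient in general has no holonomic generating series.

We proceed instead as follows. The quotient determines a point $y_n$ of projective space, and the passage from $y_n$ to $y_{n+t}$ is given by a polynomial matrix. The polynomial multiples of this matrix form a large space, which is cut out by linear equations involving only the projective points $y_n$. By Siegel's lemma one of the multiples is small. Local estimates then show that this is impossible if $\Lambda$ is large.

\section{Auxiliary lemmas.}

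A {\it system} is an $m\times m$ matrix $A$ over $\Z[z]$ with $\det A(n)\ne0$ for all integers $n\ge0$. A {\it solution} is a sequence of columns $y_n\in\Q^m$ with $y_{n+1}=A(n)y_n$. Put
$$
A_0=I,\qquad A_t(z)=A(z+t-1)\cdots A(z+1)A(z).
$$
The degree or norm of a matrix is the maximum of the degrees or absolute values of its entries. The letter $\ell$ always denotes a prime.

The first lemma is a version, uniform in the degree, of the theorem of B\'ezivin and Methfessel on zeros of holonomic sequences (see \cite{me}). The use of Szemer\'edi's theorem comes from that setting.

\begin{lemma}\label{l1}
For every system $A$ and $\delta>0$ there is $C=C(A,\delta)\ge1$ with the following property. Let $y_n$ be a solution, $P\in\Q[z]^m$ a row of degree at most $D$, and $J$ an interval of at least $C(D+1)$ non-negative integers. If $P(n)y_n=0$ for at least $\delta|J|$ values $n\in J$, then $P(n)y_n$ vanishes on an infinite arithmetic progression.
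\end{lemma}
{\bf Proof.} We may assume $P\ne0$. By Szemer\'edi's theorem \cite{sz} there is $L$ such that any $\delta L/2$ among $L$ consecutive integers contain an $m$-term progression. Cut $J$ into blocks of length $L$ and a remainder. At least $\delta|J|/(2L)-1$ blocks contain at least $\delta L/2$ zeros each. So for some $j$ with $1\le j\le L$ there are at least $\delta|J|/(2L^2)-1$ integers $n$ such that
\begin{equation}
P(n+ij)y_{n+ij}=0,\qquad 0\le i<m.
\label{zeros}
\end{equation}
The left side equals $P_i(n)y_n$, where $P_0=P$ and $P_{i+1}(z)=P_i(z+j)A_j(z)$. Let $k\le m$ be maximal such that $P_0,\ldots,P_{k-1}$ are independent over $\Q(z)$. By the recursion, all the $P_i$ lie in their span.

These $k$ rows have a non-zero $k\times k$ minor of degree at most $m(D+mL\deg A)$. If $C$ is large, one of our integers $n$ is not a root of this minor. By Cramer's rule every $P_i(n)$ is then a combination of $P_0(n),\ldots,P_{k-1}(n)$. Thus (\ref{zeros}) holds for all $i\ge0$. \qed

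\medskip
Call a square matrix over $\Z[z]$ with non-zero determinant {\it reduced} if its entries are coprime in $\Q[z]$ and no two distinct monic irreducible factors of its determinant differ by an integer shift of $z$.

\begin{lemma}\label{l2}
$(i)$ For $A\in GL_m(\Q(z))$ there are $f\in\Q(z)^*$ and a polynomial matrix $T\in GL_m(\Q(z))$ such that $f(z)T(z+1)A(z)T(z)^{-1}$ is reduced.

$(ii)$ If $A$ is reduced, then the entries of each $A_t$ are coprime in $\Q[z]$.
\end{lemma}
{\bf Proof.} $(i)$ We may assume that $A$ is polynomial. Let $g^\mu$ be the exact power of an irreducible $g$ dividing $\det A$. The Smith normal form gives a polynomial factorization $A=A'A''$ with $\det A''$ a constant multiple of $g^\mu$. Taking $T=A''$ replaces $A$ by $A''(z+1)A'(z)$. In the determinant this replaces $g(z)^\mu$ by $g(z+1)^\mu$. Finitely many such steps merge all the factors that differ by integer shifts. Now divide by the greatest common divisor of the entries and clear numerical denominators.

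$(ii)$ Modulo an irreducible polynomial, at most one of the factors $A(z+j)$ is singular, and none is zero. So their product is not zero. \qed

\medskip
The next lemma is standard in the theory of difference modules (cf.\ \cite[Chapter 14]{ke}).

\begin{lemma}\label{l3}
Let $K$ be a field with a non-archimedean absolute value and an isometric automorphism $\tau$. Let $\Phi$ be a bijective $\tau$-semilinear map of $K^m$, and put $\rho=\lim\|\Phi^t\|^{1/t}$. Then $\rho>0$, and the norm $\|v\|'=\max_{0\le i<m}\rho^{-i}\|\Phi^iv\|$ satisfies $\|\Phi v\|'\le\rho\|v\|'$. In particular,
$$
\rho^t\le\|\Phi^t\|\le\rho^t(\|\Phi\|/\rho)^{m-1},\qquad t\ge0.
$$
\end{lemma}
{\bf Proof.} For $v\ne0$ take the shortest relation $\Phi^kv=\sum_{i<k}c_i\Phi^iv$, and put $\mu=\max|c_i|^{1/(k-i)}>0$. Let $i_0$ be the least index at which this maximum is attained. For $x=\sum_{i<k}x_i\Phi^iv$ put $\nu(x)=\max|x_i|\mu^i$. The coordinates of $\Phi x$ are $\tau(x_{i-1})+\tau(x_{k-1})c_i$, where $x_{-1}=0$, so $\nu(\Phi x)\le\mu\nu(x)$.

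Suppose that $x\ne0$ and that the maximum in $\nu(x)$ is attained only at indices $i\ge i_0$. Then the terms of $\nu(\Phi x)$ with $i<i_0$ are less than $\mu\nu(x)$. If the maximum in $\nu(x)$ is attained at $k-1$, the term of index $i_0$ equals $\mu\nu(x)$. Otherwise it is attained at some $i<k-1$, and the term of index $i+1$ equals $\mu\nu(x)$. So $\nu(\Phi x)=\mu\nu(x)$, and $\Phi x$ again has the assumed property.

Starting from $x=\Phi^{i_0}v$ we get $\nu(\Phi^tx)=\mu^t\nu(x)$. As $\nu$ is bounded by a constant multiple of $\|\cdot\|$, this gives $\mu\le\rho$. Applying $\Phi^{m-k}$ to the relation, we find $\rho^{-m}\|\Phi^mv\|\le\|v\|'$, and hence $\|\Phi v\|'\le\rho\|v\|'$. The last assertion follows from submultiplicativity and from $\|v\|\le\|v\|'\le(\|\Phi\|/\rho)^{m-1}\|v\|$. \qed

\begin{lemma}[Siegel; see {\cite[Lemma 2.9.1]{bg}}]\label{l4}
Consider homogeneous linear equations in $\nu$ unknowns with integer coefficients bounded by $X\ge1$. If the space of solutions has dimension at least $k\ge1$, there is a non-zero integer solution bounded by $(\nu X)^{\nu/k}$.
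\end{lemma}

This follows from the usual statement, applied to a maximal independent subset of the equations.

\section{Denominators of a reduced system.}

In this section $A$ is a reduced system of size $m$, and implied constants depend only on $A$. Put
$$
d=\max(1,\deg A),\qquad \kappa=\frac{\deg\det A}{m},\qquad
\sigma=\lim_{t\to\infty}\frac{\deg A_t}{t}=\inf_{t\ge1}\frac{\deg A_t}{t}.
$$
Clearly $\sigma\ge\kappa$. We call $A$ {\it tame} if $\sigma=\kappa$ and all roots of $\det A$ are rational. If $A$ is not tame, we put $\Lambda(N)=1+\log N$.

Let $A$ be tame. Write $\det A=c_0\prod_{i=1}^{m\kappa}(u_iz+v_i)$ with integers $c_0,u_i,v_i$ and $\gcd(u_i,v_i)=1$. A prime is {\it good} if it does not divide $c_0\prod u_i$. For $a\in\Z$ and $F\in\Q[z]$, let $|F|_{\ell,a}$ be the largest $\ell$-adic absolute value of a coefficient of $F(a+\ell x)$. This extends to an absolute value on $\Q(z)$, which depends only on $a$ modulo $\ell$ and is invariant under $z\mapsto z+\ell$. For polynomials we have $|F(a)|_\ell\le|F|_{\ell,a}$.

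For good $\ell$, the value $|u_i(z+j)+v_i|_{\ell,a}$ is $1/\ell$ for $j$ in one class modulo $\ell$, and is $1$ otherwise. Hence
\begin{equation}
|\det A_\ell|_{\ell,a}=\ell^{-m\kappa},\qquad
\log|\det A_t|_{\ell,a}=-m\kappa t\,\frac{\log\ell}{\ell}+O(\log\ell).
\label{det}
\end{equation}
So $\rho_\ell=\lim_k\|A_{k\ell}\|_{\ell,0}^{1/k}$ lies between $\ell^{-\kappa}$ and $1$. Define
$$
\lambda_\ell=\frac{\log(\ell^\kappa\rho_\ell)}{\ell}\in\Bigl[0,\frac{\kappa\log\ell}{\ell}\Bigr],
\qquad
\Lambda(N)=1+\sum_{\ell\le N,\ \ell\ \rm good}\lambda_\ell .
$$
In both cases $\Lambda$ is non-decreasing and $\Lambda(N)=O(\log N)$. For each fixed $C>0$ the difference $\Lambda(CN)-\Lambda(N)$ is bounded.

\begin{lemma}\label{l5}
If $A$ is tame and $\ell$ is good, then for all $t\ge0$ and $a\in\Z$
$$
\log\|A_t\|_{\ell,a}=t\Bigl(\lambda_\ell-\frac{\kappa\log\ell}{\ell}\Bigr)+O(\log\ell).
$$
\end{lemma}
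{\bf Proof.} For $a=0$ and $\ell\mid t$, apply Lemma~\ref{l3} to the map $v(z)\mapsto v(z+\ell)A_\ell(z)$ on rows. In general take $0\le a,b<\ell$ with $\ell\mid a+t+b$, and write
$$
A_{a+t+b}(z)=A_b(z+a+t)\,A_t(z+a)\,A_a(z).
$$
With respect to $|\cdot|_{\ell,0}$, the outer factors have norm at most $1$, and their inverses have norm at most $\ell^{m\kappa}$. The middle factor has norm $\|A_t\|_{\ell,a}$. Replacing $t$ by $a+t+b$ changes the main term by $O(\log\ell)$. \qed

\begin{lemma}\label{l6}
Let $A$ be tame and $U_n=A_n(0)$. The entries of the matrices $U_n\otimes U_n^{-1}$, $n\le N$, are bounded by $e^{O(N)}$ and have a common denominator $e^{O(N\Lambda(N))}$.
\end{lemma}
{\bf Proof.} Each entry is a fixed integer form of degree $m$ in the entries of $U_n$, divided by $\det U_n$. Choose $C$ with $|u_ij+v_i|\le CN$ for all $i$ and all $0\le j\le N$. Good primes $\ell>CN$ do not divide $\det U_n$. Counting multiples of the powers of $\ell$, we find for the other good primes
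$$
-\log|\det U_n|_\ell\le m\kappa n\,\frac{\log\ell}{\ell-1}+O(\log N).
$$
For each of the finitely many bad primes the same count gives $O(N)$. By Lemma~\ref{l5}, a good prime $\ell\le CN$ contributes at most
$$
mN\lambda_\ell+O\bigl(N\ell^{-2}\log\ell+\log N\bigr)
$$
to the logarithm of the common denominator. The sum is $O(N\Lambda(N))$.

For the size, apply Lemma~\ref{l3} to the absolute value $e^{\deg F}$ on $\Q(z)$ and the map $v(z)\mapsto z^{-m\kappa}v(z+m)A_m(z)$. Here $\rho=1$, because $\sigma=\kappa$. The unit ball of $\|\cdot\|'$ is stable under this map. It is a free module of rank $m$ over the ring of rational functions regular at infinity. Take a basis as the rows of a matrix $T$. Then
$$
A_m(z)=z^{m\kappa}\,T(z+m)^{-1}V(z)T(z),
$$
with $V$ bounded at infinity. The product defining $U_n$ telescopes, and so $\|U_n\|\le n^{\kappa n}e^{O(n)}$. Since $|\det U_n|=n^{m\kappa n}e^{O(n)}$, the lemma follows. \qed

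\begin{lemma}\label{l7}
Let $t\ge2$, $D=2dt$ and $0\ne f\in\Q[z]$. Suppose that
\begin{equation}
B(z):=f(z)A_t(z)=\sum_{k=0}^DB_k\binom zk,
\label{B}
\end{equation}
where the $B_k$ are integer matrices with $\|B_k\|\le e^H$. Then $t\Lambda(t)=O(H+t)$.
\end{lemma}
{\bf Proof.} For $|z|\le D$ and $k\le D$ we have $|\binom zk|\le4^D$, so $\|B(z)\|\le e^{H+O(t)}$. Put $F=\det B=f^m\det A_t$. Choose an integer $a\in[0,D]$ with $f(a)\ne0$. Then $F(a)$ is a non-zero integer, and
\begin{equation}
0\le\log|F(a)|\le mH+O(t).
\label{F}
\end{equation}

{\it Case 1: $A$ is tame.} At least $[k/\ell]$ of the factors $z-j$, $0\le j<k$, have $|z-j|_{\ell,a}=1/\ell$. The exponent of $\ell$ in $k!$ is at most $[k/\ell]+k/(\ell(\ell-1))$. Therefore $\|B\|_{\ell,a}\le\ell^{D/(\ell(\ell-1))}$. Also
$$
|F(a)|_\ell\le|F|_{\ell,a}=\|B\|_{\ell,a}^m\,\frac{|\det A_t|_{\ell,a}}{\|A_t\|_{\ell,a}^m}.
$$
For good $\ell$, Lemma~\ref{l5} and (\ref{det}) now give
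$$
\log|F(a)|_\ell\le-mt\lambda_\ell+O\bigl(t\ell^{-2}\log\ell+\log\ell\bigr).
$$
Summing over good $\ell\le t$, we get $\log|F(a)|\ge mt\Lambda(t)-O(t)$. Compare this with (\ref{F}).

{\it Case 2: $\det A$ has a primitive irreducible factor $g\in\Z[z]$ of degree at least $2$.} We use the argument of Chebyshev and Nagell \cite{na}. The primitive polynomial $G(z)=\prod_{0\le j<t}g(z+j)$ divides $F$ in $\Q[z]$, and $\log|G(a)|\ge2t\log t-O(t)$. For $\ell>D$ the coefficients of $F$ are $\ell$-integral. By Gauss's lemma, $|F(a)|_\ell\le|G(a)|_\ell$ for these primes.

Let $\nu_\ell$ be the number of roots of $g$ modulo $\ell$. The number of roots modulo $\ell^k$ is bounded, and it equals $\nu_\ell$ unless $\ell$ is one of finitely many primes. Mertens' theorem for the field generated by a root of $g$ gives $\sum_{\ell\le x}\nu_\ell\ell^{-1}\log\ell=\log x+O(1)$. Hence
$$
-\sum_{\ell\le D}\log|G(a)|_\ell\le\sum_{\ell\le D}\Bigl(\frac{t\nu_\ell\log\ell}{\ell-1}+O(\log t)\Bigr)+O(t)=t\log t+O(t).
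$$
So the primes $\ell>D$ give $\log|F(a)|\ge t\log t-O(t)$, and we use (\ref{F}) again.

{\it Case 3: $\sigma>\kappa$.} For a polynomial $P=c\prod(z-\zeta_j)$, let $\mathsf M(P)=|c|\prod\max(D,|\zeta_j|)$. This is multiplicative, and by Jensen's formula
$$
\mathsf M(P)\le\max_{|z|\le D}|P(z)|\le2^{\deg P}\mathsf M(P).
$$
Some entry $P\in\Z[z]$ of $A_t$ has degree at least $\sigma t$, so $\mathsf M(P)\ge D^{\sigma t}$. Since $fP$ is an entry of $B$, we get $|f(a)|\le2^D\mathsf M(f)\le D^{-\sigma t}e^{H+O(t)}$. On the other hand,
$$
1\le|F(a)|\le|f(a)|^mD^{m\kappa t}e^{O(t)}.
$$
Thus $H\ge(\sigma-\kappa)t\log t-O(t)$. \qed

\section{Properties of holonomic quotients.}

Form the direct sum of the companion matrices of recurrences for $p_n$ and $q_n$. Clear denominators, which only multiplies the state vectors by non-zero scalars, and discard finitely many indices. We obtain a system $W$ of some size $s$, a solution $X_n$, and two distinct coordinate forms $\varphi,\chi$, such that $\chi X_n\ne0$ and our quotient is $\varphi X_n/\chi X_n$. Shifts of the index do not affect Theorem~\ref{t1}.

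\begin{lemma}\label{l8}
There are $n_0\ge0$ and $w\ge1$ such that each progression $n_0+i+w\Z_{\ge0}$, $0\le i<w$, has the following property. A polynomial over $\Q$ in $n$ and the entries of $W_n(0)$ that vanishes on an infinite subprogression vanishes on the whole progression.
\end{lemma}
{\bf Proof.} To an infinite progression attach the ideal of polynomials vanishing at $(n,W_n(0))$ for all its terms $n$. The polynomial ring is Noetherian, so we can choose $n_0+w\Z_{\ge0}$ whose ideal is maximal among these ideals. This settles the case $i=0$. The other cases reduce to it by the polynomial substitution $(z,U)\mapsto(z+i,W_i(z)U)$. \qed

\medskip
Fix $i$, and replace $W(z)$ by $W_w(wz+n_0+i)$. From now on $r_n=\varphi X_n/\chi X_n$ denotes the resulting subsequence, and $U_n=W_n(0)$. We then have:

\smallskip
$(*)$ a polynomial in $n$ and the entries of $U_n$ that vanishes on an infinite progression vanishes for all $n\ge0$.
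\smallskip

The vector $X_n$ may have much larger height than $r_n$. The next lemma replaces it by a vector whose height is controlled by the quotient.

\begin{lemma}\label{l9}
After a shift of the index, there are a reduced system $A$ and a solution $y_n\ne0$ with the following properties.

$(a)$ If a homogeneous polynomial in $y_n$ with coefficients in $\Q[n]$ vanishes on an infinite progression, it vanishes for all $n\ge0$. If it is also linear in $y_n$, then its coefficients are zero.

$(b)$ There are polynomial matrices $R_1,R_2$ with $R_1(n)y_n=r_nR_2(n)y_n$ and $R_2(n)y_n\ne0$ for all $n\ge0$.

$(c)$ For each $\delta>0$ there is $C$ such that the following holds for all $N\ge C$ and $H\ge0$. If $h(r_n)\le H$ for at least $\delta N$ indices $n\le N$, then $h(y_n)\le C(H+\log N)$ for at least $\delta N/3$ indices $n\in[1,N]$.
\end{lemma}
{\bf Proof.} Consider the space of all solutions that give the same quotient,
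$$
S=\{x\in\Q^s:\ (\varphi-r_n\chi)U_nx=0\ \text{ for all }n\ge0\}.
$$
It contains $X_0$. For a basis $x_1,\ldots,x_k$ of $S$ put $Y_n=U_nx_1\wedge\cdots\wedge U_nx_k$. This is a solution of the system $\bigwedge^kW$. The form $\varphi-r_n\chi$ vanishes on $U_nS$, and $\chi$ does not. Writing $\iota$ for contraction with a linear form, we obtain
\begin{equation}
\iota_\varphi Y_n=r_n\,\iota_\chi Y_n,\qquad \iota_\chi Y_n\ne0.
\label{contr}
\end{equation}

We first prove $(c)$ for $Y_n$. Let $\mathcal N$ be the set of $n\le N$ with $h(r_n)\le H$. Fix an integer $L\ge C(W\otimes W,\delta/2)$, and cut $[1,N]$ into blocks of length $L$ and a remainder. The blocks $J$ with $|J\cap\mathcal N|\ge\delta L/2$ cover at least $\delta N/2-O(1)$ integers.

For $x\in\Q^s$, the sequence $(\chi X_n)(\varphi-r_n\chi)U_nx$ is a constant linear form in $X_n\otimes U_nx$. If it vanishes on $J\cap\mathcal N$ for such a block, then $x\in S$ by Lemma~\ref{l1} and $(*)$. So for every $n'\in J$ the space $U_{n'}S$ is the common kernel of the forms
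$$
(\varphi-r_n\chi)U_nU_{n'}^{-1},\qquad n\in J\cap\mathcal N.
$$
These have height at most $H+O(\log N)$, since $|n-n'|<L$. Up to signs and a common factor, the coordinates of $Y_{n'}$ are the maximal minors of $s-k$ independent forms among them. Hence $h(Y_{n'})\le sH+O(\log N)$.

Now choose a maximal set of coordinates of $Y_n$ that satisfy no non-trivial linear relation over $\Q[n]$ for all large $n$, and let $y_n$ be the vector they form. For large $n$ we have $Y_n=K(n)y_n$, with a matrix $K$ over $\Q(z)$. So $y_n\ne0$, $h(y_n)\le h(Y_n)$, and $y_{n+1}=A(n)y_n$ with $A$ over $\Q(z)$. The matrix $A$ is invertible, since the coordinates of $y_{n+1}$ are also independent.

Apply Lemma~\ref{l2} to $A$. This replaces $y_n$ by a non-zero scalar multiple of $T(n)y_n$, and changes its height by $O(\log n)$. Finally, shift the index past the finitely many exceptional values of $n$. Then $(c)$ still holds, $(a)$ follows from $(*)$ and the choice of coordinates, and $(b)$ follows from (\ref{contr}). \qed

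\section{Proof of Theorem 1.}

Take $A$ and $y_n$ from Lemma~\ref{l9}, and let $m,d,\Lambda$ be attached to $A$ as in Section~3.

{\it Proof of $(i)$.} If $A$ is not tame, put $a_n=p_{wn+i}q_{wn+i}$ and $b_n=q_{wn+i}^2$. The bound $O(N\log N)$ holds for all rational holonomic sequences, directly from their recurrences.

If $A$ is tame, consider the vectors
$$
v_{j,n}=\bigl(R_j(n)A_n(0)y_0\bigr)\otimes A_n(0)^{-1},\qquad j=1,2.
$$
By Lemma~\ref{l9}$(b)$ we have $v_{1,n}=r_nv_{2,n}$ and $v_{2,n}\ne0$. Take the scalar products $a_n=v_{1,n}\cdot v_{2,n}$ and $b_n=v_{2,n}\cdot v_{2,n}$. They are holonomic, $b_n>0$, and $r_n=a_n/b_n$. Lemma~\ref{l6} gives $(i)$.

{\it Proof of $(ii)$.} Let $N$ be large in terms of $\delta$. Suppose that $h(r_n)\le H$ for at least $\delta N$ indices $n\le N$. It suffices to show that
\begin{equation}
N\Lambda(N)=O(H+N),
\label{goal}
\end{equation}
where implied constants may now depend on $\delta$ and on the sequence. Put $\eta=\delta/3$. By Lemma~\ref{l9}$(c)$ there is a set $\mathcal N\subset[1,N]$ with $|\mathcal N|\ge\eta N$ on which $h(y_n)\le H'=O(H+\log N)$.

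We first choose a step $t$. Put $C_1=C(A\otimes A,\eta^2/10)$ and $\varepsilon=1/(4dC_1)$. Divide $[1,N]$ into at most $2/\varepsilon$ intervals of length at most $\varepsilon N$. By the Cauchy--Schwarz inequality, at least $\varepsilon\eta^2N^2/5$ pairs $n<n'$ from $\mathcal N$ lie in a common interval. At most $\varepsilon\eta^2N^2/10$ of them have $n'-n\le\varepsilon\eta^2N/10$. So there is an integer $t$ with
$$
\varepsilon\eta^2N/10<t\le\varepsilon N
$$
for which the set $\mathcal N'=\{n:\ n,\,n+t\in\mathcal N\}$ has at least $\eta^2N/10$ elements.

Put $D=2dt$. For an unknown matrix $B(z)=\sum_{k\le D}B_k\binom zk$ over $\Q$, consider the linear equations
\begin{equation}
B(n)y_n\wedge y_{n+t}=0,\qquad n\in\mathcal N'.
\label{sys}
\end{equation}
There are $m^2(2dt+1)$ unknowns. Every $fA_t$ with $\deg f\le dt$ is a solution, so the space of solutions has dimension at least $dt+1$. In (\ref{sys}) we may replace $y_n$ and $y_{n+t}$ by their primitive integer multiples. The coefficients are then integers bounded by $2^Ne^{2H'}$. Lemma~\ref{l4}, with exponent at most $2m^2$, gives a solution $B\ne0$ with integer matrices $B_k$ and
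\begin{equation}
\log\max_k\|B_k\|=O(H+N).
\label{small}
\end{equation}

We claim that $B=fA_t$ with $f\in\Q[z]$. Since $y_{n+t}=A_t(n)y_n$, each coordinate of the left side of (\ref{sys}) has the form $P(n)(y_n\otimes y_n)$ with $\deg P\le3dt$. We have $C_1(3dt+1)\le N$. By Lemma~\ref{l1} and Lemma~\ref{l9}$(a)$, the equations (\ref{sys}) therefore hold for all $n\ge0$. In other words, $y_n$ is an eigenvector of $E(n)$, where $E=A_t^{-1}B$. Its eigenvalue is a rational number.

Factor the characteristic polynomial of $E$ over $\Q(z)$. By Hilbert's irreducibility theorem \cite[Chapter 9]{se}, an irreducible factor of degree at least $2$ acquires a rational root only for a set of integers $z=n$ of density zero. So there is $f\in\Q(z)$ such that $(E(n)-f(n))y_n=0$ on a set of positive upper density. Clear denominators and apply Lemma~\ref{l1} and Lemma~\ref{l9}$(a)$ to each row. We get $E=fI$, that is, $B=fA_t$. By Lemma~\ref{l2}$(ii)$, $f$ is a polynomial, as claimed.

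Lemma~\ref{l7} and (\ref{small}) now give $t\Lambda(t)=O(H+N)$. Since $t/N$ is bounded below by a positive constant, this proves (\ref{goal}) and the theorem. \qed

\medskip
{\bf Proof of Corollaries \ref{c1} and \ref{c2}.} Suppose that $h(p_n/q_n)=O(n)$ on a set of positive upper density. Then the same is true within some class modulo $w$. For that class, $(ii)$ with a small $\delta$ bounds $\Lambda(N)$ for infinitely many $N$. As $\Lambda$ is non-decreasing, it is bounded. By $(i)$, the series $\sum a_nz^n$ and $\sum b_nz^n$ are $G$-functions. If the hypothesis holds for all $n$, this applies to every class, and we interlace the $w$ pairs of sequences. The converse in Corollary~\ref{c1} is clear.

Under the hypothesis of Corollary~\ref{c2} we have $h(p_n/q_n)\le Kn/\varepsilon$ on a set of positive upper density. So $\xi$ is a limit of quotients of coefficients of $G$-functions, and the theorem of \cite{fr} quoted above applies. \qed

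\medskip
{\bf Proof of Corollary \ref{c3}.} Fix a class modulo $w$. It suffices to show that $\limsup\Lambda(N)/\log N>0$. Indeed, then $\Lambda(N)\to\infty$ by monotonicity, and both assertions follow from $(ii)$.

Suppose that $\Lambda(N)=o(\log N)$. We use the Andr\'e--Chudnovsky--Katz theorem for $G$-functions in Siegel's broad sense, proved by Lepetit \cite{le} after a sketch of Andr\'e. It states that if $c_n\in\Q$ is holonomic and $h(1,c_0,\ldots,c_N)=o(N\log N)$, then $\sum c_nz^n$ satisfies a Fuchsian differential equation with rational exponents. By $(i)$, this applies to $a_n$ and to $b_n$.

The series $\sum b_nz^n$ is not a polynomial, so its radius of convergence $R$ is positive and finite. It has moderate growth at its singular points. By Cauchy's inequality, $b_nR^n=O(n^C)$ for some $C$.

Put $F(z)=\sum(a_n-\xi b_n)z^n$. We have $|a_n-\xi b_n|=b_ne^{-\omega_{wn+i}}$. Since $\omega_n=o(n)$, the radius of convergence of $F$ is also $R$. Since $\omega_n/\log n\to\infty$, every derivative of $F$ is bounded in $|z|<R$.

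Near a point $\zeta$ with $|\zeta|=R$, the function $F$ is a finite sum of terms $(z-\zeta)^\mu\log^j(z-\zeta)F_{\mu,j}(z)$, with $\mu\in\Q$ and $F_{\mu,j}$ holomorphic. If all derivatives of such a sum are bounded, it is holomorphic at $\zeta$. So $F$ has no singular point on its circle of convergence, which is impossible. \qed

\section{Proof of Theorem 2.}

Write $(p_n,q_n)=s_nx_n$, with $s_n\in\Q^*$ and a primitive vector $x_n\in\Z^2$. Then $\log\|x_n\|=O(n)$. Taking the exterior product of the recurrence with $x_{n+2}$, we get
$$
\alpha(n)s_{n+1}\,(x_{n+1}\wedge x_{n+2})=-\beta(n)s_n\,(x_n\wedge x_{n+2}).
$$
The left side is non-zero for large $n$, so $h(s_{n+1}/s_n)=O(n)$. Thus the fundamental matrix
$\left(\begin{smallmatrix}p_n&q_n\\ p_{n+1}&q_{n+1}\end{smallmatrix}\right)$
has height $O(n)$.

Apply Lemma~\ref{l2} to the companion matrix
$\left(\begin{smallmatrix}0&1\\ \beta&\alpha\end{smallmatrix}\right)$
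and shift the index. We obtain a reduced system $A$ with $h(A_n(0))=O(n)$. Since $A_t(n)=A_{n+t}(0)A_n(0)^{-1}$, we have $h(A_t(n))=O(t)$ for $0\le n\le3dt$.

For $B=\sum_{k\le2dt}B_k\binom zk$, impose the linear conditions that $B(n)$ be proportional to $A_t(n)$ for all these $n$. They say that certain polynomials of degree at most $3dt$ have $3dt+1$ zeros. So, by Lemma~\ref{l2}$(ii)$, the solutions are exactly the matrices $fA_t$ of degree at most $2dt$ with $f\in\Q[z]$. They form a space of dimension at least $dt+1$. Lemma~\ref{l4} gives a non-zero integer solution with $\log\max\|B_k\|=O(t)$. By Lemma~\ref{l7}, $\Lambda$ is bounded. Hence $A$ is tame, and $\det A$ has only rational roots.

Up to a shift of $z$,
$$
\det A(z)=-\beta(z)\,f_0(z)^2\,\frac{\det T(z+1)}{\det T(z)},\qquad f_0\in\Q(z)^*.
$$
Let $g$ be irreducible of degree at least $2$. Add up the multiplicities of all the shifts $g(z+k)$, $k\in\Z$, on both sides. The left side and the last quotient contribute zero. So the total multiplicity in $\beta$ is even, and the non-linear factors of $\beta$ can be paired as stated. If $\deg\beta$ is even, the number of linear factors is even too. \qed

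\section{Proof of Proposition 1.}

$(a)\Rightarrow(b)$. A transition matrix is a product of transition matrices between close algebraic points. The entries of the latter are values of power series with algebraic holonomic coefficients inside their discs of convergence. Take partial sums. We see that each element of the ring generated over $\overline\Q$ by these entries is the limit, at a geometric rate, of a holonomic sequence $x_n$ in a number field. All conjugates of $x_n$ are $O(C^n)$ for some $C\ge1$.

Write $x_n=\sum_jx_{n,j}\vartheta_j$ in a basis of that field. The $x_{n,j}$ are rational, holonomic and $O(C^n)$. Each $\vartheta_j$ is itself a geometric limit of a holonomic sequence in $\Q(i)$. To see this, expand the local inverse of its minimal polynomial about the image of a point of $\Q(i)$ close to $\vartheta_j$, and take the partial sums at $0$. Replacing $n$ by a multiple of $n$ makes the error $O((2C)^{-n})$.

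So we may take $x_n\in\Q(i)$. If $\xi=x/y$ is real, where $x_n\to x$ and $y_n\to y\ne0$ are such sequences, put $p_n=\operatorname{Re}(x_n\overline{y_n})$ and $q_n=|y_n|^2$.

The implication $(b)\Rightarrow(c)$ is trivial.

$(c)\Rightarrow(a)$. By the Perron--Kreuser theorem (see \cite{ms}), there is a rational number $u/v$, $v\ge1$, with $0<\limsup(|q_n|/n!^{u/v})^{1/n}<\infty$. Multiply $p_n$ and $q_n$ by the holonomic sequence $[n/v]!^{-u}$. Then $Q(z)=\sum q_nz^n$ has a positive finite radius of convergence $R$. Put $P(z)=\sum p_nz^n$.

The radius of convergence $R_1$ of $F=P-\xi Q$ is at least $R$. Suppose that $R_1=R$. By $(c)$, $F$ is the sum of a series of larger radius and a series supported on a set of density zero. By Fabry's gap theorem, the circle $|z|=R$ is then a natural boundary of $F$. This is impossible for a solution of a linear differential equation over ${\mathbb C}(z)$. So $R_1>R$.

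Take a linear differential equation over $\Q(z)$ satisfied by $P$ and $Q$. Choose a rational $R'\in(R,R_1)$ such that the circle $|z|=R'$ contains no singular point. Let $f_1,\ldots,f_k$ be the solutions whose initial data at $z=R'$ form the identity matrix. A solution $f=\sum c_jf_j$ extends holomorphically to $|z|\le R'$ if and only if it returns to itself along the circle and
$$
\oint z^nf(z)\,dz=0\quad\text{for all }n\ge0.
$$
In that case its Taylor coefficients are $(2\pi i)^{-1}\oint z^{-n-1}f(z)\,dz$.

The monodromy matrix has entries in ${\mathbf D}$. So have $2\pi i$ and all the integrals $\oint z^nf_j\,dz$, $n\in\Z$, taken from the base point $R'$. Indeed, the primitives solve equations that are ordinary on the circle, with rational initial data. Hence the finite-dimensional space $V$ of Taylor series of solutions holomorphic on $|z|\le R'$ has a basis in ${\mathbf D}[[z]]$.

Since $Q\notin V$, some finite ${\mathbf D}$-linear combination $\phi$ of Taylor coefficients vanishes on $V$ but not on $Q$. Since $F\in V$, we get $\xi=\phi(P)/\phi(Q)\in{\mathbf D}$. \qed

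\medskip
{\bf Proof of Corollary \ref{c4}.} Suppose that $\xi\notin\FG$. By Corollary~\ref{c2}, for every $K$ the error is less than $e^{-Kn}$ outside a set of density zero. Then $\xi\in{\mathbf D}$ by Proposition~\ref{p1}.

It remains to see that ${\mathbf G}\subset{\mathbf D}$. By \cite{fr}, the real and imaginary parts of an element of ${\mathbf G}$ are values at $1$ of $G$-functions in $\Q[[z]]$ with radius of convergence greater than $1$. Their partial sums satisfy $(b)$. \qed

\section{Concluding remarks.}

Let us return to the questions of \cite{hp}. A geometrically convergent holonomic approximation to $\gamma$, of any order, exists if and only if $\gamma\in{\mathbf D}$. A holonomic approximation with $h(p_n/q_n)=O(n)$, like Ap\'ery's, exists if and only if $\gamma\in\FG$. We expect both conditions to fail. We cannot prove this, since either failure would imply that $\gamma$ is irrational. We also do not decide whether $\gamma$ has a slowly convergent continued fraction of the form (\ref{cf}). By Corollary~\ref{c3}, one that converged like (\ref{hp}) would have superexponential reduced denominators for almost all $n$.

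The superexponential convergence allowed in Corollary~\ref{c4} does occur, for instance for the partial sums of $e$. Our results say nothing about subsequences of density zero. Finally, we do not know whether $\Lambda(N)$ is always either bounded or of order $\log N$. An unbounded $\Lambda(N)=o(\log N)$ would give a $G$-function in Siegel's broad sense that is not a $G$-function in the usual sense, and it is conjectured that there are none.

\end{document}
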